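\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Gap theorems via intermediate curvature bounds]{Gap theorems via Einstein tensor and intermediate curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\ge 3$, be a complete manifold with an asymptotically flat end, on which the curvature is only assumed to be $o(r^{-2})$. We prove that if the intermediate Ricci curvature $\Ric_{n-2}$ is nonpositive, then $M$ is the Euclidean space. For $\Ric_1$ this is the classical gap phenomenon of Greene--Wu and Gromov, and for $\Ric_{n-1}$ it fails by Lohkamp's examples, so the range of the phenomenon is determined exactly. We also find the sharp decay rates that force rigidity when the scalar curvature of $j$-planes, $j\le n-2$, is bounded on one side. Finally, we show that Min-Oo's hemisphere rigidity holds under a lower bound on this curvature for $j\le (n+1)/2$.
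\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional cone with a rounded tip has curvature of one sign and is flat outside a disk. Greene and Wu \cite{GW} discovered that nothing of this kind exists in higher dimensions: a manifold with a pole, whose sectional curvature has one sign and decays fast enough, is flat. This \emph{gap phenomenon} was later established for the optimal decay $o(r^{-2})$; see \cite{BGS}, \cite{KS}, \cite{ESS}, \cite{Drees}. It has hyperbolic analogues (\cite{ST}, \cite{Ses}) and local versions on convex domains (\cite{BGS}, \cite{SS}, \cite{SZ}, \cite{PP}, \cite{GS}, \cite{Gh}).

For lower bounds, sectional curvature can be replaced by much weaker quantities. On an asymptotically Euclidean manifold Ricci curvature suffices, by Bishop's inequality. Under faster decay even scalar curvature suffices, by the positive mass theorem \cite{SY}. Upper bounds behave differently. For every $n\ge3$, Lohkamp \cite{Lo} constructed a metric on $\R^n$ that has $\Ric<0$ in a ball and is Euclidean outside it.

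The standard scale between these two situations is given by the intermediate Ricci curvatures. For $1\le k\le n-1$ one writes $\Ric_k\le k\delta$ if
$$
K(v,e_1)+\dots+K(v,e_k)\le k\delta\qquad\text{for all orthonormal } v,e_1,\dots,e_k .
$$
The condition weakens as $k$ grows. It is a bound on sectional curvature for $k=1$ and on Ricci curvature for $k=n-1$. Thus one is led to ask: \emph{for which $k$ does the gap theorem hold under $\Ric_k\le0$?} We have found neither a formulation of this question in print nor an answer for any $1<k<n-1$. In this paper we show that the answer is $k\le n-2$.

We also treat the scale between sectional and scalar curvature. For a $j$-plane $P$ with orthonormal basis $e_1,\dots,e_j$, put $S_j(P)=\sum_{a<b}K(e_a,e_b)$. Up to a factor, this is the $(n-j)$-curvature studied by Labbi \cite{La}. For a constant $\delta$ we consider the conditions
\begin{enumerate}
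\item[(R)] $\Ric_{n-2}\le (n-2)\delta$;
\item[(S$_j$)] either $S_j\le\binom j2\delta$ everywhere, or $S_j\ge \binom j2\delta$ everywhere.
\end{enumerate}
By averaging, (R) implies (S$_{n-1}$), and so does (S$_j$) for $2\le j\le n-1$.

Throughout the paper $n\ge3$, manifolds are smooth and connected, and $N_\delta$ is the simply connected $n$-dimensional space form of curvature $\delta$. \emph{Strictly convex} means that the second fundamental form is positive definite. We begin with a local result.

\begin{theo}\label{thm-local}
Let $\Omega^n$ be a complete manifold with compact, connected and strictly convex boundary $\Sigma$. If $\delta<0$, assume that $\pi_1(\Sigma)$ is finite. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $\Omega$ satisfies {\rm(S$_{n-1}$)} and has constant curvature $\delta$ near $\Sigma$.
\item $\Omega$ satisfies {\rm(R)}, or {\rm(S$_j$)} for some $2\le j\le n-2$, and $S_{n-1}(T_x\Sigma)=\binom{n-1}2\delta$ for all $x\in\Sigma$.
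\end{enumerate}
Then $\Omega$ is isometric to a convex body in $N_\delta$.
\end{theo}

The closest earlier results assume $K\le\delta\le 0$ in $\Omega$ and $K=\delta$ on the planes tangent to $\Sigma$. They are due to Ghomi and Spruck \cite{GS} for $n=3$, and to Ghomi \cite{Gh} for Cartan--Hadamard manifolds of any dimension, where convexity need not be strict.

Our main result replaces the boundary condition by a condition at infinity. By an \emph{end} we mean a closed unbounded region $E\subset M$ together with a smooth proper function $s:E\to[s_0,\infty)$, such that $\partial E=\{s=s_0\}$ and the level sets $\Sigma_t=\{s=t\}$ are connected. We call $E$ \emph{asymptotically flat} if, as $s\to\infty$,
\begin{equation}\label{af}
|\nabla s|\to1,\qquad |\nabla^2(s^2/2)-g|\to0,\qquad s^2|K|\to0 .
\end{equation}
No rate of convergence is required. One example is an end with coordinates in $\R^n$ or $\R^n/\Gamma$ in which $|g-g_0|+|x||\partial g|+|x|^2|\partial^2g|\to0$, where $g_0$ is the flat metric. Another is the end of a Cartan--Hadamard manifold with $r^2K\to0$, where $s=r$ is the distance to a point.

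\begin{mainthm}
Let $M^n$ be a complete manifold with $\Ric_{n-2}\le0$. If $M$ has an asymptotically flat end, then $M$ is isometric to $\R^n$.
\end{mainthm}

Nothing is assumed on the topology of $M$ or on its other ends. The limits in \eqref{af} cannot be replaced by small bounds; see Example \ref{ex}.

Brendle, Marques and Neves \cite{BMN} disproved Min-Oo's conjecture by a nontrivial deformation of the hemisphere that is supported in the interior and satisfies $\Scal\ge n(n-1)$. Together with their example and Lohkamp's, our results give exact thresholds.

\begin{cor}\label{cor}
There is a non-flat metric on $\R^n$, Euclidean outside a compact set, with $\Ric_k\le0$ (resp. $S_j\le0$) if and only if $k=n-1$ (resp. $j=n$). There is a non-round metric on the hemisphere, standard near the boundary, with $S_j\ge\binom j2$ if and only if $j=n$.
\end{cor}

Under (S$_j$) the critical decay is no longer quadratic. To state this we use two standard kinds of ends.
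\begin{enumerate}
\item[(E$_0$)] $\delta=0$. The end has coordinates in $(\R^n\setminus B)/\Gamma$, with $\Gamma\subset O(n)$ finite and acting freely, $s=|x|$, and $|g-g_0|+s|\partial g|=O(s^{-\tau})$ for some $\tau>0$.
\item[(E$_{-1}$)] $\delta=-1$. The end is $(0,1]\times\Sigma$, where $\Sigma$ is closed with finite fundamental group. The metric is $g=x^{-2}\bar g$, where $\bar g$ is $C^2$ up to $x=0$ and $|dx|_{\bar g}=1$ there. We put $s=1/x$.
\end{enumerate}

\begin{theo}\label{thm-rate}
Let $M^n$ be complete with an end of type {\rm(E$_\delta$)}, $\delta\in\{0,-1\}$. Suppose that $M$ satisfies {\rm(S$_j$)} with $2\le j\le n-2$, or that it satisfies {\rm(R)}, in which case we put $j=2$. If
\begin{equation}\label{decay}
\liminf_{t\to\infty}\ \frac{t^j}{|\Sigma_t|}\int_{\Sigma_t}\big|\Scal-n(n-1)\delta\big|=0,
\end{equation}
then $M$ is isometric to $N_\delta$.
\end{theo}

The exponent $j$ is sharp for both signs in (S$_j$), again by Example \ref{ex}. It runs from the Greene--Wu rate at $j=2$ towards the rate $t^{-n}$ of the positive mass theorem.

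Our last result has the boundary conditions of Min-Oo's conjecture.

\begin{theo}\label{thm-hemi}
Let $\Omega^n$ be a compact manifold whose boundary is totally geodesic and isometric to the unit sphere. If $S_j\ge\binom j2$ for some $2\le j\le\frac{n+1}2$, then $\Omega$ is isometric to the hemisphere.
\end{theo}

Hang and Wang \cite{HW} proved this rigidity under $\Ric\ge n-1$, which covers $j=2$. For $j\ge3$ the pointwise condition $S_j\ge\binom j2$ gives no lower bound on Ricci curvature.

\begin{question}
Does Theorem \ref{thm-hemi} hold for $\frac{n+1}2<j\le n-1$?
\end{question}

Corollary \ref{cor} gives a positive answer when the metric is standard near the boundary. We do not settle the general case.

\begin{rem}\label{rem-top}
We also leave open Theorem \ref{thm-rate} for $j=n-1$. In that case our proof shows only that $g$ is Einstein far out on the end.
\end{rem}

Let us explain the proofs. Under each of our conditions the Einstein tensor, shifted by its value on $N_\delta$, is semi-definite. It is also divergence free. Hence it behaves like a stationary varifold, of dimension $n-j$ under (S$_j$) and of dimension $n-2$ under (R). Such an object cannot be enclosed by a convex barrier, which gives Theorem \ref{thm-local}. Its mass also obeys a monotonicity formula, which gives Theorem \ref{thm-rate}.

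The tools behind this are classical. The flux identity for the Einstein tensor is the Pohozaev--Schoen identity \cite{Sch}. The monotonicity argument is Allard's \cite{All}; see \cite{DL} for its use with stress-energy tensors and the Ricci form. Sweeping a domain by convex hypersurfaces is the method of \cite{BGS}, \cite{SZ} and \cite{PP}.

The Main Theorem is a borderline case. Without a rate in \eqref{af}, the errors in the monotonicity formula need not be integrable, and unlike the case $K\le0$ they have no sign. We use that (R) bounds the whole Jacobi operator by its trace. The errors can then be charged to the positive term of the formula. This forces the normalized flux to decay at a definite polynomial rate, while a cruder form of the same formula forbids such decay unless the flux vanishes.

In \S\ref{sec-prel} we collect the basic identities and prove Theorem \ref{thm-local}. The Main Theorem is proved in \S\ref{sec-main}, Theorem \ref{thm-rate} in \S\ref{sec-rate}, and Theorem \ref{thm-hemi} in \S\ref{sec-hemi}. Examples are given in \S\ref{sec-ex}. The Appendix contains the proofs of two algebraic lemmas.

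\section{Preliminaries}\label{sec-prel}

\subsection{The shifted Einstein tensor}
For a unit vector $v$, let $R_v=R(\cdot,v)v$ be the Jacobi operator on $v^\perp$. Operator norms are denoted by $\|\cdot\|$. Define
\begin{equation}\label{defT}
T=\pm\Big(\Ric-\tfrac12\Scal\cdot g+\tbinom{n-1}2\delta\, g\Big),
\end{equation}
with the sign $+$ under an upper curvature bound and $-$ under a lower bound. By the second Bianchi identity, $\divv T=0$. Moreover,
\begin{equation}\label{Tvv}
T(v,v)=\pm\Big(\tbinom{n-1}2\delta-S_{n-1}(v^\perp)\Big),\qquad
\tr T=\pm\tfrac{n-2}2\big(n(n-1)\delta-\Scal\big).
\end{equation}
Thus (S$_{n-1}$) says that $T\ge0$. Also, $T=0$ exactly when $\Ric=(n-1)\delta g$.

\begin{lem}\label{lem-alg}
\begin{enumerate}[(i)]
\item Under {\rm(S$_j$)} with $2\le j\le n-1$, we have $0\le(n-j)T\le(\tr T)\,g$. Under {\rm(R)} the same holds with $j=2$.
\item Assume {\rm(R)}, and let $\rho(v)=(n-1)\delta-\Ric(v,v)$ for a unit vector $v$. Then $\rho(v)\ge0$, and
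$$
\|R_v-\delta I\|\le n\rho(v),\qquad \tr T=(n-2)\big(T(v,v)+\rho(v)\big).
$$
\item Assume {\rm(R)}, or {\rm(S$_j$)} with $2\le j\le n-2$. At a point where $\tr T=0$, all sectional curvatures equal $\delta$.
\end{enumerate}
\end{lem}

The proof is in the Appendix.

\subsection{Flux through parallel hypersurfaces}
Let $\Sigma$ be a closed manifold, and consider a metric $dr^2+g_r$ on the product of $\Sigma$ with an interval. In our applications it is the pull-back of $g$ by the normal exponential map of an immersed hypersurface, and this map need not be injective. Let $\nu=\partial_r$, and let $A=\nabla\nu$ be the shape operator of $\Sigma^r=\Sigma\times\{r\}$. In a parallel frame,
\begin{equation}\label{ricc}
A'+A^2+R_\nu=0 .
\end{equation}
Write $T^\top$ for the restriction of $T$ to $T\Sigma^r$. Since $\divv(T\nu)=\langle T,\nabla^2r\rangle=\langle T^\top,A\rangle$, the divergence theorem gives
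\begin{equation}\label{flux}
\frac{d}{dr}\int_{\Sigma^r}T(\nu,\nu)=\int_{\Sigma^r}\langle T^\top,A\rangle .
\end{equation}

\begin{lem}\label{lem-collar}
Suppose that $T\ge0$, that $T(\nu,\nu)=0$ on $\Sigma^0$, and that $A>0$ for $-\epsilon<r<0$. Then $T=0$ on $\Sigma\times(-\epsilon,0]$.
\end{lem}

\begin{proof}
The function $\int_{\Sigma^r}T(\nu,\nu)$ is nonnegative. By \eqref{flux} it is nondecreasing on $(-\epsilon,0]$, and it vanishes at $r=0$. So it vanishes identically, and so does its derivative. Hence $T(\nu,\nu)=0$ and $T^\top=0$. A nonnegative tensor with zero trace is zero.
\end{proof}

\subsection{Two classical facts}
We use the following results.
\begin{enumerate}
\item[(F1)] (Hadamard; do Carmo--Warner \cite{dCW}.) A closed, connected, strictly convex immersed hypersurface of $N_\delta$, $n\ge3$, is embedded and bounds a convex body. If $\delta>0$, this body lies in an open hemisphere.
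\item[(F2)] (DeTurck--Kazdan \cite{DK}.) Einstein metrics are real analytic in harmonic coordinates. In particular, a connected Einstein manifold that has constant curvature on an open subset has constant curvature everywhere.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm-local}}
In case (ii) we have $T\ge 0$, and $T(\nu,\nu)=0$ on $\Sigma$ by \eqref{Tvv}. Lemmas \ref{lem-collar} and \ref{lem-alg}(iii) then give constant curvature $\delta$ near $\Sigma$. So it suffices to treat case (i). By attaching a cylinder, we regard $\Omega$ as a closed subset of a complete manifold without boundary. No curvature condition is needed outside $\Omega$.

\emph{Step 1. Development of the boundary.} The universal cover $\tilde\Sigma$ is compact. For $\delta<0$ this is assumed, and for $\delta\ge0$ it follows from the Gauss equation and Myers' theorem. The universal cover of a thin collar of $\Sigma$ has constant curvature $\delta$, so it develops into $N_\delta$. By (F1), $\tilde\Sigma$ is mapped diffeomorphically onto the boundary of a convex body $D$. We obtain a local isometry $\phi$ from a neighborhood of $\partial D$ in $D$ to $\Omega$. It maps $\partial D$ onto $\Sigma$ and interior points to interior points.

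Choose a chart containing $D$ in which geodesics are straight lines, namely the Klein model, the identity, or the central projection. Fix $o\in\inte D$. For $0<t\le1$ let $D_t$ be the image of $D$ under the homothety of ratio $t$ about $o$ in this chart, and put $D_0=\{o\}$. Strict convexity is projectively invariant, so each $\partial D_t$ with $t>0$ is strictly convex.

Let $t_*$ be the infimum of those $t$ for which $\phi$ extends to a local isometry $D\setminus D_t\to\Omega$ that takes interior points to interior points. Then $t_*<1$. The sets $D\setminus D_t$ are connected, so these extensions agree with each other, and $\phi$ is defined on $D\setminus D_{t_*}$.

\emph{Step 2. Extension to $\partial D_{t_*}$.} Let $x\in\partial D_{t_*}$, which means $x=o$ if $t_*=0$. Take a nearby point $y\notin D_{t_*}$, lying on the outward normal geodesic at $x$ if $t_*>0$. The map
$$
\exp_{\phi(y)}\circ\, d\phi_y\circ\exp_y^{-1}
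$$
is smooth near $x$. It agrees with $\phi$ at every $z$ for which the segment $yz$ misses $D_{t_*}$. If $t_*>0$, this holds for all $z\notin D_{t_*}$ close to $x$. If $t_*=0$, it holds for a dense set of $z$. Hence $\phi$ extends smoothly to $x$, and $d\phi_x$ is a linear isometry.

Next, $\phi(x)\notin\Sigma$. To see this, take a short geodesic with midpoint $x$ that meets $D_{t_*}$ only at $x$. Its image is a geodesic contained in $\Omega$. Such a geodesic cannot meet the strictly convex boundary $\Sigma$ at an interior time.

\emph{Step 3. We have $t_*=0$.} Suppose that $t_*>0$, and let $\Sigma'=\partial D_{t_*}$ with outward normal $\nu$. For small $\epsilon$,
$$
\Psi(x,r)=\exp_{\phi(x)}\big(r\,d\phi_x(\nu)\big)
$$
is a local diffeomorphism from $\Sigma'\times(-\epsilon,\epsilon)$ into $\inte\Omega$, and all the slices are strictly convex. For $r\ge0$, the metric $\Psi^*g$ is that of $N_\delta$ in Fermi coordinates about $\Sigma'$. In particular $T=0$ for $r\ge0$. Lemma \ref{lem-collar} gives $T=0$ for $r\le0$ as well. So $\Psi^*g$ is Einstein, and by (F2) it has constant curvature $\delta$.

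By \eqref{ricc}, a metric $dr^2+g_r$ of constant curvature $\delta$ is determined by its first and second fundamental forms at $r=0$. Therefore $\Psi^*g$ is the metric of $N_\delta$ for $r<0$ too. Thus $\Psi$ extends $\phi$ across $\Sigma'$, which contradicts the definition of $t_*$.

\emph{Step 4.} We now have a local isometry $\phi:D\to\Omega$ with $\phi^{-1}(\Sigma)=\partial D$. As $D$ is compact, $\phi$ is a covering map, and it is the universal covering. By Brouwer's theorem every deck transformation has a fixed point, so the deck group is trivial. Hence $\phi$ is an isometry.\qed

\begin{cor}\label{cor-end}
Let $M$ be complete and satisfy {\rm(S$_{n-1}$)}. Let $E$ be an end such that, for all large $t$, the level set $\Sigma_t$ is regular and strictly convex with respect to the normal $\nabla s/|\nabla s|$. If $\delta<0$, assume that $\pi_1(\Sigma_t)$ is finite. If $E$ has constant curvature $\delta$ outside a compact set, then $M$ is isometric to $N_\delta$.
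\end{cor}

\begin{proof}
Apply Theorem \ref{thm-local}(i) to $\Omega=M\setminus\{s>t\}$ for large $t$. It follows that $M$ has constant curvature $\delta$. Also, $M$ is the union of a ball and $\Sigma_t\times[t,\infty)$, so it is simply connected.
\end{proof}

\section{Proof of Main Theorem}\label{sec-main}

Here $\delta=0$, and $T=\Ric-\frac12\Scal\cdot g\ge0$. By Corollary \ref{cor-end} it suffices to show that the end is flat outside a compact set. Put
$$
\epsilon=\frac1{4n^4},\qquad \eta=n^3\epsilon=\frac1{4n}.
$$

\subsection{Almost round parallel hypersurfaces}
Let $F=s^2/2$. Fix a large number $a$, and let $\Sigma=\Sigma_a$. Parametrize the outward normal geodesics $\gamma$ of $\Sigma$ by $r\in[a,\infty)$. By \eqref{af} we may assume that $\nabla^2F\ge\frac12g$ on $\{s\ge a\}$ and that $|\nabla F|\ge a/2$ on $\Sigma$. Then these geodesics stay in $\{s\ge a\}$, and
$$
F(\gamma(r))\ge\tfrac12a^2+\tfrac12a(r-a)+\tfrac14(r-a)^2\ge\tfrac14r^2 .
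$$
So, for $a$ large enough, we have along all of them
\begin{equation}\label{small}
r^2|K|\le\epsilon,\qquad r^2|K|\to0\ \text{ uniformly as } r\to\infty,
\end{equation}
and $\|aA-I\|\le\epsilon$ on $\Sigma$.

Set $U=rA-I$ and $u=\|U\|$. Equation \eqref{ricc} becomes $(rU)'=-U^2-r^2R_\nu$. Thus $u$ is locally Lipschitz, and for almost every $r$,
\begin{equation}\label{u}
ru'\le-u+u^2+r^2\|R_\nu\| .
\end{equation}
By \eqref{small}, the right side is negative when $u$ is near $2\epsilon$. Hence
\begin{equation}\label{ubound}
u\le2\epsilon\qquad\text{for all } r\ge a .
\end{equation}
In particular there are no focal points, and the normal exponential map is a local diffeomorphism on $\Sigma\times[a,\infty)$. Its image is all of $\{s\ge a\}$, since each point of this set is joined to $\Sigma$ by a shortest geodesic. From now on we work with the pulled-back metric.

By the Gauss equation, \eqref{small} and \eqref{ubound}, the sectional curvature of $\Sigma^r$ is at least $1/(4r^2)$. Since $\Sigma^r$ is connected and has dimension at least $2$, Bishop's inequality gives $|\Sigma^r|\le C(n)r^{n-1}$. Let $\mu_r$ be $r^{1-n}$ times the area measure of $\Sigma^r$. These measures have bounded total mass, and $r\,\partial_r(d\mu_r)=(\tr U)\,d\mu_r$.

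With $\rho=-\Ric(\nu,\nu)$, define the nonnegative functions
$$
m(r)=\int r^2\,T(\nu,\nu)\,d\mu_r,\qquad e(r)=\int r^2\rho\,d\mu_r,\qquad w(r)=\int u\,d\mu_r .
$$
By \eqref{small} and the bound on the mass,
\begin{equation}\label{mzero}
m(r)\to0\qquad\text{as } r\to\infty .
\end{equation}

\subsection{Differential inequalities}

\begin{lem}\label{lem-ode}
For almost every $r\ge a$,
\begin{align}
rm'&\ge e-\eta w,\label{ode1}\\
rm'&\ge\tfrac12e-\tfrac18m,\label{ode2}\\
rw'&\le-\tfrac12w+ne.\label{ode3}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lem-alg}(ii),
\begin{equation}\label{trtop}
\tr T^\top=(n-3)\,T(\nu,\nu)+(n-2)\rho .
\end{equation}
Insert $A=(I+U)/r$ into \eqref{flux}. As $m=r^{3-n}\int_{\Sigma^r}T(\nu,\nu)$, we get
\begin{equation}\label{mprime}
rm'=(n-2)e+\int r^2\langle T^\top,U\rangle\,d\mu_r
\ \ge\ (n-2)e-\int r^2(\tr T^\top)\,u\,d\mu_r ,
\end{equation}
where the inequality uses $T^\top\ge0$.

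We estimate the last integral in two ways. First, $r^2\tr T^\top\le r^2\tr T\le n^3\epsilon=\eta$ by \eqref{Tvv} and \eqref{small}. This gives \eqref{ode1}. Second, by \eqref{ubound} and \eqref{trtop} the integral is at most $2\epsilon\big((n-3)m+(n-2)e\big)$. This gives \eqref{ode2}.

Finally, Lemma \ref{lem-alg}(ii) gives $\|R_\nu\|\le n\rho$, and $|\tr U|\le(n-1)u$. So by \eqref{u} and \eqref{ubound},
$$
rw'=\int(ru'+u\tr U)\,d\mu_r\le\int(-u+nu^2+nr^2\rho)\,d\mu_r\le-(1-2n\epsilon)w+ne .
$$
This gives \eqref{ode3}.
\end{proof}

\subsection{Vanishing of the flux}
We first show that $m$ decays at a definite rate. By \eqref{ode1}, \eqref{ode3} and $2n\eta=\frac12$,
$$
r\,(m-2\eta w)'\ge e-2n\eta\,e=\tfrac12e .
$$
Integrate this from $r$ to infinity, using \eqref{mzero} and $w\ge0$. We obtain
\begin{equation}\label{key}
m(r)+\frac12\int_r^\infty e(t)\,\frac{dt}t\le2\eta\,w(r).
\end{equation}
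Let $W(r)=\int_r^\infty w(t)\,\frac{dt}t$. Integrating \eqref{ode3} and using \eqref{key}, we find
$$
\tfrac12W(r)\le w(r)+n\int_r^\infty e(t)\,\frac{dt}t\le(1+4n\eta)\,w(r)=2w(r).
$$
So $W$ is finite, and $W\le-4rW'$. Hence $r^{1/4}W$ is nonincreasing. By \eqref{key} again,
\begin{equation}\label{fast}
\int_r^\infty m(t)\,\frac{dt}t\le2\eta\,W(r)\le Cr^{-1/4}.
\end{equation}

On the other hand, \eqref{ode2} shows that $r^{1/8}m$ is nondecreasing. If $m(r_0)>0$ for some $r_0$, then the left side of \eqref{fast} is at least $cr^{-1/8}$ for $r\ge r_0$, with $c>0$. This is impossible for large $r$. Therefore $m\equiv0$, and then $e\equiv0$ by \eqref{ode2}.

It follows that $\tr T=(n-2)(T(\nu,\nu)+\rho)=0$ on $\{s\ge a\}$. By Lemma \ref{lem-alg}(iii) this region is flat, and Corollary \ref{cor-end} completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
For $k\le n-2$ or $j\le n-1$, the curvature condition implies (S$_{n-1}$). On $\R^n$ we apply Corollary \ref{cor-end}. On the hemisphere we apply Theorem \ref{thm-local}(i), with $\delta=1$, to a slightly smaller concentric ball. For $k=n-1$ and for $j=n$, the metrics are provided by \cite{Lo} and \cite{BMN}.
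\end{proof}

\section{Proof of Theorem \ref{thm-rate}}\label{sec-rate}

Put $F=s^2/2$ in case (E$_0$). In case (E$_{-1}$) put $F=s$ and $\tau=1$. In both cases $|\Sigma_t|\le Ct^{n-1}$, and for large $s$,
\begin{equation}\label{hess}
\nabla^2F\ge(1-Cs^{-\tau})\,|\nabla s|\,g,\qquad |\nabla F|\le(1+Cs^{-\tau})\,s .
\end{equation}
For (E$_0$) this is immediate from the decay of $g-g_0$ and of the Christoffel symbols. For (E$_{-1}$) it follows from the formulas
$$
\nabla^2(1/x)=x^{-3}|dx|^2_{\bar g}\,\bar g-x^{-2}\bar\nabla^2x,\qquad |\nabla(1/x)|=x^{-1}|dx|_{\bar g}.
$$
In particular $\Sigma_t$ is strictly convex for large $t$.

Let $\nu=\nabla s/|\nabla s|$, and define
$$
\Phi(t)=\int_{\Sigma_t}T(\nabla F,\nu)=\int_{\Sigma_t}|\nabla F|\,T(\nu,\nu)\ge0 .
$$
We have $\divv(T\nabla F)=\langle T,\nabla^2F\rangle$. By the divergence theorem, the coarea formula and \eqref{hess},
\begin{equation}\label{phi1}
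\Phi'(t)=\int_{\Sigma_t}\frac{\langle T,\nabla^2F\rangle}{|\nabla s|}\ge(1-Ct^{-\tau})\int_{\Sigma_t}\tr T .
\end{equation}
By Lemma \ref{lem-alg}(i) and \eqref{hess},
\begin{equation}\label{phi2}
t\int_{\Sigma_t}\tr T\ge(n-j)(1-Ct^{-\tau})\,\Phi(t).
\end{equation}
Together these give $t\Phi'\ge(n-j-C't^{-\tau})\Phi$ for $t\ge t_0$, where $t_0$ is large.

Suppose that $\Phi(t_1)>0$ for some $t_1\ge t_0$. Since $t^{-1-\tau}$ is integrable, we get $\Phi(t)\ge ct^{n-j}$ for $t\ge t_1$, with $c>0$. By \eqref{phi2}, the average of $\tr T$ over $\Sigma_t$ is then at least $c't^{-j}$. In view of \eqref{Tvv}, this contradicts \eqref{decay}.

Hence $\Phi=0$ on $[t_0,\infty)$, and \eqref{phi1} shows that $T=0$ on $\{s\ge t_0\}$. The argument so far applies to $j=n-1$ as well, which justifies Remark \ref{rem-top}. Under the hypotheses of the theorem, Lemma \ref{lem-alg}(iii) shows that $\{s\ge t_0\}$ has constant curvature $\delta$. We conclude by Corollary \ref{cor-end}.\qed

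\section{Proof of Theorem \ref{thm-hemi}}\label{sec-hemi}

Here $\delta=1$, and $T\ge0$ is defined with the minus sign in \eqref{defT}. The boundary $\Sigma$ is not strictly convex, so Lemma \ref{lem-collar} does not apply at once. We first determine the curvature along $\Sigma$, using the following lemma from the Appendix.

\begin{lem}\label{lem-cone}
Let $P$ be a symmetric $N\times N$ matrix, and let $1\le k\le N/2$. If the sum of any $k$ eigenvalues of $P$ is nonnegative, then $|P|\le\tr P$, where $|P|$ is the Hilbert--Schmidt norm.
\end{lem}

Let $\nu$ be the outward normal, and let $P=R_\nu-I$ on $\Sigma$. By the Gauss equation, every plane tangent to $\Sigma$ has curvature $1$. So \eqref{Tvv} gives, on $\Sigma$,
$$
T(\nu,\nu)=0,\qquad T^\top=(\tr P)\,I-P .
$$
Apply the bound $S_j\ge\binom j2$ to planes that contain $\nu$. It says that the sum of any $j-1$ eigenvalues of $P$ is nonnegative. Since $j-1\le(n-1)/2$, Lemma \ref{lem-cone} gives $|P|\le\tr P$. Hence
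\begin{equation}\label{pos}
\langle T^\top,I+P\rangle=(n-2)\tr P+(\tr P)^2-|P|^2\ge(n-2)|P| .
\end{equation}

Consider the inner parallel hypersurfaces $\Sigma^{-t}$, for small $t>0$. By \eqref{ricc}, their shape operator is $A=t(I+P)+O(t^2)$. Integrating \eqref{flux} gives
$$
0\le\int_{\Sigma^{-t}}T(\nu,\nu)=-\frac{t^2}2\int_\Sigma\langle T^\top,I+P\rangle+O(t^3).
$$
Together with \eqref{pos}, this forces $P\equiv0$.

Now $A=tI+O(t^2)$ is positive definite for small $t>0$. By Lemma \ref{lem-collar}, $T=0$ in a collar of $\Sigma$. This collar has constant curvature $1$. Indeed, for $n\ge4$ we have $j\le n-2$, so Lemma \ref{lem-alg}(iii) applies, and for $n=3$ an Einstein metric has constant curvature.

Thus the metric on the collar is $dt^2+\cos^2t\,g_{S^{n-1}}$. By Theorem \ref{thm-local}(i), the region inside $\Sigma^{-t}$ is a convex body in $S^n$. Its boundary has $A=(\tan t)I$, so it is a ball of radius $\frac\pi2-t$. Adding the collar, we see that $\Omega$ is the hemisphere.\qed

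\section{Examples showing sharpness}\label{sec-ex}

\begin{example}\label{ex}
Let $\delta\in\{0,-1\}$, $2\le j\le n-1$ and $0<|\lambda|<1$. On $\R^n$, with $s=|x|$, consider the complete smooth metric
$$
g=\frac{ds^2}{1-\delta s^2-\varphi(s)}+s^2g_{S^{n-1}},\qquad \varphi(s)=\frac{\lambda s^2}{(1+s^2)^{j/2}} .
$$
Planes tangent to the spheres $\{s=\text{const}\}$ have curvature $\delta+\varphi/s^2$. Radial planes have curvature $\delta+\varphi'/(2s)$. Hence, for every $j$-plane, $S_j-\binom j2\delta$ is a convex combination of the two numbers
$$
\binom j2\frac{\varphi}{s^2}=\binom j2\frac{\lambda}{(1+s^2)^{j/2}},\qquad
\frac{j-1}{2s^2}\big(s\varphi'+(j-2)\varphi\big)=\binom j2\frac{\lambda}{(1+s^2)^{j/2+1}} .
$$
Both have the sign of $\lambda$. So $g$ satisfies (S$_j$), with either sign, and $|K-\delta|=O(s^{-j})$. It does not have constant curvature $\delta$.

If $\delta=-1$, the end is of type (E$_{-1}$). If $\delta=0$ and $j\ge3$, it is of type (E$_0$) with $\tau=j-2$. In these cases the lower limit in \eqref{decay} is $O(|\lambda|)$, so it can be made as small as we like.

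If $\delta=0$, $j=2$ and $\lambda<0$, then $K<0$ everywhere. The quantities $|\nabla s|-1$, $|\nabla^2(s^2/2)-g|$ and $s^2|K|$ are all $O(|\lambda|)$. So the limits in \eqref{af} cannot be replaced by any positive bound.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-alg}]
Choose an orthonormal basis with $e_n=v$. Put $k_{ab}=\pm(\delta-K(e_a,e_b))$, with the sign of \eqref{defT}, and set
$$
\alpha=\sum_{a<b<n}k_{ab},\qquad \beta=\sum_{a<n}k_{an}.
$$
By \eqref{Tvv}, $T(v,v)=\alpha$ and $\tr T=(n-2)(\alpha+\beta)$.

Assume (S$_j$). It says that $\sum_{\{a,b\}\subset J}k_{ab}\ge0$ for each set $J$ of $j$ indices. Averaging over the sets $J$ that do not contain $n$ gives $\alpha\ge0$. Averaging over those that contain $n$ gives
$$
\frac{j-1}{n-1}\,\beta+\frac{(j-1)(j-2)}{(n-1)(n-2)}\,\alpha\ge0 .
$$
Thus $(n-2)\beta\ge-(j-2)\alpha$, and so $\tr T\ge(n-j)\alpha$. This is (i) under (S$_j$).

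Assume (R). For each $a<n$, the sum of $k_{ab}$ over $b<n$, $b\ne a$, has $n-2$ terms and is therefore nonnegative. Hence $\alpha\ge0$. Let $\kappa_1,\dots,\kappa_{n-1}$ be the eigenvalues of $\delta I-R_v$. Their sum is $\beta=\rho(v)$, and (R) gives $\rho(v)-\kappa_a\ge0$ for each $a$. Summing over $a$ yields $\rho(v)\ge0$. Moreover,
$$
\rho(v)\ge\kappa_a=\rho(v)-\sum_{b\ne a}\kappa_b\ge-(n-3)\rho(v).
$$
This proves (ii), and also (i) under (R). If $\tr T=0$, then $\rho(v)=0$ for every $v$, so $R_v=\delta I$. This proves (iii) under (R).

It remains to prove (iii) under (S$_j$) with $j\le n-2$. If $\tr T=0$, then the nonnegative sums $\sum_{\{a,b\}\subset J}k_{ab}$ have average zero, so they all vanish. Fix $a\ne b$, and let $I$ be any set of $j-1$ of the remaining $n-2$ indices. Comparing $J=I\cup\{a\}$ with $J=I\cup\{b\}$ gives
$$
\sum_{c\in I}(k_{ac}-k_{bc})=0 .
$$
Since $1\le j-1\le n-3$, we may exchange one element of $I$ for another index. This shows that the numbers $k_{ac}-k_{bc}$ do not depend on $c$, so they are zero. Hence all the $k_{ab}$ are equal, and therefore they vanish. The basis was arbitrary, so $K\equiv\delta$ at this point.
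\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cone}]
The set $\mathcal C=\{p\in\R^N:|p|\le\sum_ip_i\}$ is a convex cone that contains all nonnegative vectors. Let $p_1\le\dots\le p_N$ be the eigenvalues of $P$, and let $c=p_k$. Then $c\ge0$. Put $\mathbf 1=(1,\dots,1)$ and write
$$
p=(c\mathbf 1-d)+d',\qquad d_i=\max\{c-p_i,0\},\quad d_i'=\max\{p_i-c,0\}.
$$
Clearly $d'\in\mathcal C$. Also $\sum_id_i=kc-(p_1+\dots+p_k)\le kc$. So $c\mathbf 1-d$ is a convex combination of $c\mathbf 1$ and of the vectors $c(\mathbf 1-ke_i)$. These vectors lie in $\mathcal C$, because
$$
(N-k)^2-|\mathbf 1-ke_i|^2=(N-1)(N-2k)\ge0 .
$$
Hence $p\in\mathcal C$.
\end{proof}

\end{document}
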